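\documentclass{amsart}

\usepackage[left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\Mgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}

\title{Invariants of Hurwitz Frobenius Manifolds: a Direct Proof}
\author{Claude}
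\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D45; Secondary 32G15, 81T45.}
\keywords{Frobenius manifolds, topological recursion, Hurwitz spaces}

\begin{abstract}
Dunin-Barkowski, Norbury, Orantin, Popolitov and Shadrin showed that topological recursion on a branched cover of the sphere computes the ancestor invariants of Dubrovin's Frobenius structure on Hurwitz space, and that the periods of the resulting multidifferentials are the primary invariants. We give a short direct proof of both statements, for every genus, ramification profile and primary differential. It starts from Givental's definition of the invariants and the Witten--Kontsevich theorem. The geometry of the cover enters through one expansion of the Bergman kernel and one integration by parts.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $h$ and let $x$ be a meromorphic function on it, with poles $\infty_1,\dots,\infty_d$ of orders $\mu_1,\dots,\mu_d$. Mark a symplectic basis of cycles $\{\ca_j,\cb_j\}$ and a branch of $x^{1/\mu_j}$ at each pole. Such data form a cover $\widetilde H_{h,\mu}$ of a Hurwitz space. On a dense open subset $\widetilde H^s_{h,\mu}$ the zeros $\cp_1,\dots,\cp_N$ of $dx$ are simple, and the critical values $u_i=x(\cp_i)$ are distinct and serve as local coordinates. Near $\cp_i$ fix a coordinate $s_i$ with $x=u_i+s_i^2/2$. For a differential $\omega$ holomorphic at $\cp_i$, write $\omega(\cp_i)$ for the value of $\omega/ds_i$ there.

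\begin{definition}
Let $\cc_{\infty_j}$ be an arbitrarily small circle around $\infty_j$, and let $\gamma_j$ be a path from $\infty_j$ to $\infty_1$ that misses the marked cycles. The cycles avoid the poles of $x$, and all these curves avoid the $\cp_i$. The set of \emph{generalised contours} is
\[
\cd=\{x\ca_j,\ \cb_j\}_{1\le j\le h}\ \cup\ \{\gamma_j,\ x\cc_{\infty_j}\}_{2\le j\le d}\ \cup\ \{x^{k/\mu_j}\cc_{\infty_j}\}_{1\le j\le d,\ 0<k<\mu_j},
\]
where $\int_{f\cc}\omega$ means $\int_\cc f\omega$. It has $N$ elements, which we denote by $\cc_\alpha$.
\end{definition}

\begin{definition}
The \emph{Bergman kernel} $B(p,p')$ is the symmetric bidifferential on $\Sigma$ that has zero $\ca$-periods, is holomorphic off the diagonal, and differs from $ds\,ds'/(s-s')^2$ by a holomorphic term in any local coordinate $s$. A \emph{primary differential} is a differential $\phi(p)=\int_{p'\in\cc}B(p,p')$ with $\cc\in\cd$. We put $\phi_i=\phi(\cp_i)$.
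\end{definition}

\begin{theorem}[Dubrovin \cite{Dub94}; see \cite{ShrRea} for this form]\label{th:dub}
Fix a primary differential $\phi$. The open set $M\subset\widetilde H^s_{h,\mu}$ on which all $\phi_i\ne0$ is a Frobenius manifold, with metric, product, unit and Euler field
\[
\eta=\sum_i\phi_i^2\,du_i^2,\qquad \partial_{u_i}\cdot\partial_{u_j}=\delta_{ij}\partial_{u_i},\qquad \un=\sum_i\partial_{u_i},\qquad E=\sum_iu_i\partial_{u_i}.
\]
The periods $t_\alpha=\int_{\cc_\alpha}\phi$, taken as principal values if they diverge, are flat coordinates.
\end{theorem}

Givental's construction, recalled in Section~\ref{sec:fro}, attaches to each point $m\in M$ a cohomological field theory (CohFT) $I_{g,n}\colon (T_mM)^{\otimes n}\to H^*(\Mgn)$. The integrals of its classes are the \emph{primary invariants} of $M$, and their integrals against $\psi$-classes are the \emph{ancestor invariants}. The same point gives a spectral curve $(\Sigma,x,y,B)$, where $y$ is any primitive of $\phi$ near the $\cp_i$. Topological recursion \cite{EOInv} turns this curve into multidifferentials $\omega_{g,n}$ on $\Sigma$. Our purpose is to give a simple proof of the two theorems of Dunin-Barkowski, Norbury, Orantin, Popolitov and Shadrin that relate these objects. In both, $\phi$ is any primary differential, $m$ is any point of $M$, $n\geq1$ and $2g-2+n>0$.

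\begin{theorem}[\cite{DNOPS}]\label{th:periods}
Let $e^\alpha=\sum_\beta\eta^{\alpha\beta}\partial_{t_\beta}$ be the gradient of $t_\alpha$. Then
\[
\int_{\cc_{\alpha_1}}\cdots\int_{\cc_{\alpha_n}}\omega_{g,n}=\int_{\Mgn}I_{g,n}(e^{\alpha_1},\dots,e^{\alpha_n}).
\]
\end{theorem}

This follows from the main theorem, which describes $\omega_{g,n}$ completely. Let $e_i=\phi_i^{-1}\partial_{u_i}$ be the normalised canonical frame, and put
\[
D\omega=-d\Big(\frac{\omega}{dx}\Big),\qquad V^i_0(p)=B(\cp_i,p),\qquad V^i_k=D^kV^i_0.
\]

\begin{theorem}[\cite{DNOPS}]\label{th:main}
The coefficients of $\omega_{g,n}$ with respect to the differentials $V^i_k$ are the ancestor invariants:
\begin{equation}\label{main}
\omega_{g,n}(p_1,\dots,p_n)=\sum_{\substack{i_1,\dots,i_n\\k_1,\dots,k_n}}\int_{\Mgn}I_{g,n}(e_{i_1},\dots,e_{i_n})\prod_{j=1}^n\psi_j^{k_j}\cdot\bigotimes_{j=1}^nV^{i_j}_{k_j}(p_j).
\end{equation}
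\end{theorem}

The proof of Theorem~\ref{th:main} in \cite{DNOPS} assembles four results. They are the comparison of graph sums in \cite{DOSS}, Shramchenko's expression of the $R$-matrix as a Laplace transform \cite{ShrRie}, Eynard's factorisation of the double Laplace transform of $B$ \cite{Eyn}, and the compatibility criterion for $y$ and $B$ of \cite{DNOPSsup}. The criterion is checked using Dubrovin's description of the poles of $\phi$. Theorem~\ref{th:periods} is then deduced from Riemann's bilinear relations, case by case. Milanov \cite{MilHur} later recast the theory in terms of primitive forms. The first of the four results can also be proved with Virasoro constraints. This was done by Milanov \cite{MilAnc} and recently by Xiong and Zhou \cite{XZ}, and the same mechanism underlies the theory of Airy structures \cite{KS,ABCO,BBCCN}. These Virasoro arguments are local, so for a Hurwitz space one must still match $B$ and $y$ with Givental's data.

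We do all of the matching with one formula. Collect the $V^i_k$ into the series
\[
\bV(z;p)=\sum_{i=1}^N\sum_{k\ge0}V^i_k(p)\,e_iz^k,
\]
so that the right-hand side of \eqref{main} is $\int_{\Mgn} I_{g,n}(\bV(\psi_1;p_1),\dots,\bV(\psi_n;p_n))$. The odd parts of a differential $\omega$ at the points $\cp_i$ can be recorded as a vector-valued Laurent series $[\omega]$ in $z$. We show that
\begin{equation}\label{key}
[B(\cdot,p)]=R^{-1}(z)\,\bV(z;p).
\end{equation}
Givental's formula has three ingredients: legs, edges and a dilaton shift. As it stands, \eqref{key} gives the legs. Expanded in $p$, it gives the edges. Integrated over $\cc$, it gives the dilaton shift, because an integration by parts shows that the periods of $\bV(z;\cdot)$ along $\cd$ do not depend on $z$. The same integration by parts proves Theorem~\ref{th:periods}. Thus we need no comparison of graphs, Laplace transforms, primitive forms, compatibility criterion or bilinear relations. Apart from the results of Dubrovin and Givental that give the statement its meaning, we rely only on the Witten--Kontsevich theorem. It cannot be avoided, since it is equivalent to the case $h=0$, $\mu=(2)$ of Theorem~\ref{th:main}.

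Several ideas are borrowed. Proposition~\ref{prop:local} is a form of Eynard's formula \cite{Eyn}, and our proof of it condenses the Virasoro argument of \cite{MilAnc,BBCCN,XZ}. Reading $z^{-1}$ as $d/dx$ goes back to Givental \cite{GivAn}. That Rauch's formula yields the equations for $R$ is due to Shramchenko \cite{ShrRie}; see also \cite[Section~5]{DNOPS}, which contains identity \eqref{transl} below. In coordinates, \eqref{key} is a change of basis that appears in \cite{DOSS,XZ} as a consequence of the factorisation of $B$. The simplification consists in proving \eqref{key} first and obtaining the rest from it and Lemma~\ref{lem:per}.

\begin{remark}
Our signs agree with those of \cite{XZ}. In the arXiv version of \cite{DNOPS}, the operator $D$ and the recursion kernel both carry the opposite sign. With those conventions each term of \eqref{main} must be multiplied by $(-1)^{n+k_1+\dots+k_n}$. The need for a sign is already visible in $\omega_{0,3}$ for the curve $x=s^2/2$, $y=s$.
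\end{remark}

\begin{remark}
The proofs are unchanged if the contour defining $\phi$ is a constant linear combination of elements of $\cd$, such as one of the dual contours $\cc_\alpha^*$ of \cite{DNOPS}. The rotation coefficients, and with them the $R$-matrix, do not depend on this choice.
\end{remark}

Section~\ref{sec:fro} states Givental's formula and the Witten--Kontsevich theorem. Section~\ref{sec:TR} derives topological recursion from the Virasoro constraints. Section~\ref{sec:hur} proves \eqref{key} and the two theorems.

\section{Frobenius manifolds}\label{sec:fro}
This section contains only standard material, in the form in which we use it.

\subsection{The $R$-matrix}
The frame $e_i$ is orthonormal, and $\un=\sum_i\phi_ie_i$. The rotation coefficients $\beta_{ik}=\beta_{ki}$ are defined for $k\neq i$ by $\partial_{u_k}\phi_i=\beta_{ik}\phi_k$. The Levi-Civita connection is given by $\nabla_{\partial_{u_k}}e_i=\beta_{ik}e_k$ for $k\ne i$ and $\nabla_{\un}e_i=0$.

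Givental's $R$-matrix \cite{GivSem,GivMain} is the unique homogeneous series $R(z)=\mathrm{Id}+R_1z+R_2z^2+\cdots$ for which the vector fields $S_j=\sum_iR_{ij}(z)e^{u_j/z}e_i$ solve $z\nabla_{\partial_{u_k}}S_j=\partial_{u_k}\cdot S_j$. In components, it is characterised by
\begin{equation}\label{Req}
\Big(\partial_{u_k}+\frac{\delta_{jk}}z\Big)R_{ij}=\beta_{ik}R_{kj}\quad(k\ne i),\qquad
\sum_k\partial_{u_k}R=0,\qquad \Big(z\partial_z+\sum_ku_k\partial_{u_k}\Big)R=0.
\end{equation}
Indeed, the first equation with $k=j$ determines the off-diagonal part of $R_l$ from $R_{l-1}$, and the three together give $l(R_l)_{ii}=\sum_{k\ne i}(u_i-u_k)\beta_{ik}(R_l)_{ki}$. The series $R$ satisfies $R^{-1}(z)=R(-z)^T$.

\subsection{Cohomological field theory}
Let $H=T_mM$. The letters $a=(i,k)$ and $b=(j,l)$ label the vectors $e_iz^k$ and $e_jz^l$ of $H[[z]]$. Let $v_a$ be the corresponding coordinates, put $\partial_a=\partial/\partial v_a$, and write $\partial_f=\sum_af_a\partial_a$ for $f\in H[[z]]$. The Witten--Kontsevich function is
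\[
Z^{\rm WK}(\hbar;q_0,q_1,\dots)=\exp\sum_{2g-2+n>0}\frac{\hbar^{g-1}}{n!}\int_{\Mgn}\prod_{j=1}^n\Big(\psi_j+\sum_{k\ge0}q_k\psi_j^k\Big).
\]
Take a vector $Y\in z\un+z^2H[[z]]$ and a tensor $G=\sum_{a,b}G_{ab}\,e_iz^k\otimes e_jw^l$ with $G_{ab}=G_{ba}$. Put $q_a=v_a-Y_a$ and define power series $F_g(v)$ by
\begin{equation}\label{Fg}
\exp\sum_{g\ge0}\hbar^{g-1}F_g=e^{\Delta}\ct,\qquad
\Delta=\frac\hbar2\sum_{a,b}G_{ab}\partial_a\partial_b,\qquad
\ct=\prod_{i=1}^NZ^{\rm WK}\Big(\frac{\hbar}{\phi_i^2};\frac{q_{i,0}}{\phi_i},\frac{q_{i,1}}{\phi_i},\dots\Big).
\end{equation}
No question of convergence arises. Give each $v_a$ weight $1$ and $\hbar$ weight $2$. Since $\dim\Mgn=3g-3+n$, the series $\log\ct$ has only terms of positive weight, and finitely many of each weight. The operator $\Delta$ preserves the weight and lowers the degree in $v$, so the same is true of $\log(e^\Delta\ct)$. In particular $F_0=O(v^3)$, and each homogeneous part of $F_g$ is a polynomial.

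The ancestor invariants of $M$ are defined by Givental's formula \cite{GivSem}, \cite[Proposition~7.3]{GivMain}. One takes
\begin{equation}\label{YG}
Y=zR^{-1}(z)\un,\qquad (z+w)\,G=\sum_i\big(e_i\otimes e_i-R^{-1}(z)e_i\otimes R^{-1}(w)e_i\big),
\end{equation}
and then, for $f_1,\dots,f_n\in H[[z]]$,
\begin{equation}\label{giv}
\int_{\Mgn}I_{g,n}\big(f_1(\psi_1),\dots,f_n(\psi_n)\big)=\partial_{R^{-1}f_1}\cdots\partial_{R^{-1}f_n}F_g\big|_{v=0}.
\end{equation}
The classes $I_{g,n}$ themselves are described in \cite{PPZ}. By Teleman \cite{Tel}, they form the only homogeneous CohFT with flat unit that has this Frobenius manifold as its genus $0$ part.

\subsection{Virasoro constraints}
The Witten--Kontsevich theorem \cite{Wit,Kon}, in the form of \cite{DVV}, states that $L_rZ^{\rm WK}=0$ for all $r\ge-1$, where
\begin{equation}\label{vir}
L_r=\sum_{l-k=r}\frac{(2l+1)!!}{(2k-1)!!}\,q_k\frac{\partial}{\partial q_l}
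+\frac\hbar2\sum_{k+l=r-1}(2k+1)!!\,(2l+1)!!\,\frac{\partial^2}{\partial q_k\partial q_l}
+\delta_{r,-1}\frac{q_0^2}{2\hbar}+\frac{\delta_{r,0}}8 .
\end{equation}
Here $k,l\ge0$ and $(-1)!!=1$. These operators are invariant under $(\hbar,q)\mapsto(\hbar/c^2,q/c)$. So for each $i$ the operators $L_r$, written in the variables $q_{i,k}$, annihilate $\ct$.

\section{Topological recursion and cohomological field theory}\label{sec:TR}
In this section $y$ may be any function that is holomorphic near the $\cp_i$ and has $dy(\cp_i)=\phi_i\neq0$. Let $\sigma$ be the involution $s_i\mapsto-s_i$ near $\cp_i$. Topological recursion starts from $\omega_{0,2}=B$ and sets, for $2g-1+n>0$,
\begin{align}
\omega_{g,n+1}(p_0,p_1,\dots,p_n)&=\sum_{i=1}^N\Res_{p=\cp_i}\Big(\frac12\int_{\sigma p}^pB(\cdot,p_0)\Big)\frac{\tilde\omega(p,\sigma p)}{(y(\sigma p)-y(p))\,dx(p)},\label{TR}\\
\tilde\omega(p,p')&=\omega_{g-1,n+2}(p,p',p_1,\dots,p_n)+\sum_{\substack{g_1+g_2=g\\I\sqcup J=\{1,\dots,n\}}}\omega_{g_1,|I|+1}(p,p_I)\,\omega_{g_2,|J|+1}(p',p_J).\label{tilde}
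\end{align}
Terms of negative genus and terms with a factor of type $(0,1)$ are omitted from \eqref{tilde}.

\subsection{Odd parts}
For a differential $\omega$ meromorphic near the $\cp_i$, put $\omega^\pm=\frac12(\omega\pm\sigma^*\omega)$. The odd part $\omega^-$ expands in the germs
\[
\zeta_{i,k}=\frac{s_i^{2k}\,ds_i}{(2k-1)!!},\qquad \xi_{i,k}=\frac{(2k+1)!!\,ds_i}{s_i^{2k+2}},\qquad k\ge0,
\]
which are taken to be zero near $\cp_j$ for $j\ne i$. Define $[\omega]\in H((z))$ by substituting $\zeta_{i,k}\mapsto e_iz^k$ and $\xi_{i,k}\mapsto e_i(-z)^{-k-1}$ in $\omega^-$. The operator $D$ commutes with $\sigma^*$, and $D\zeta_{i,k+1}=-\zeta_{i,k}$, $D\zeta_{i,0}=\xi_{i,0}$, $D\xi_{i,k}=\xi_{i,k+1}$. Hence
\begin{equation}\label{Dz}
[D\omega]=-z^{-1}[\omega].
\end{equation}

The spectral curve determines data $Y$ and $G$ of the kind used in \eqref{Fg}. First, put
\[
Y=[y\,dx]=z[dy]\in z\un+z^2H[[z]].
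\]
Next, $B^{\rm reg}=B-\delta_{ij}\,ds_i\,ds_j'/(s_i-s_j')^2$ is symmetric and holomorphic near each $(\cp_i,\cp_j)$. Write its part that is odd in both variables as $G(p,p')=\sum_{a,b}G_{ab}\,\zeta_a(p)\zeta_b(p')$. Finally, define differentials $\theta_a$ on $\Sigma$ and an operator $\delta(p)$ by
\[
[B(\cdot,p)]=\sum_{i,k}\theta_{i,k}(p)\,e_iz^k,\qquad \delta(p)=\partial_{[B(\cdot,p)]}=\sum_a\theta_a(p)\,\partial_a .
\]
For $|s_i|<|s_i'|$, the odd part of $ds_i\,ds_i'/(s_i-s_i')^2$ in the first variable is $\sum_k\zeta_{i,k}(p)\xi_{i,k}(p')$. Therefore
\begin{equation}\label{theta}
\theta_a-\xi_a\ \text{ is holomorphic at every }\cp_j,\qquad\text{and}\qquad\theta_a^-=\xi_a+\sum_bG_{ab}\zeta_b .
\end{equation}

\subsection{Topological recursion from Virasoro constraints}

\begin{proposition}\label{prop:local}
Let $F_g$ be given by \eqref{Fg} for these $Y$ and $G$. Then, for $n\geq1$ and $2g-2+n>0$,
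\[
\omega_{g,n}(p_1,\dots,p_n)=\delta(p_1)\cdots\delta(p_n)F_g\big|_{v=0}.
\]
\end{proposition}

\begin{proof}
Call the right-hand side $W_{g,n}$. It is a finite sum of products of the $\theta_a(p_j)$. Put $W_{0,2}=B$ and form $\widetilde W$ as in \eqref{tilde}. It suffices to show that the $W_{g,n}$ satisfy \eqref{TR}. Keep $p_0,\dots,p_n$ away from the zeros of $dx$, let $p$ be near $\cp_i$, and put $s=s_i(p)$. We write $\equiv$ for equality modulo $s^2\bc[[s]]\,ds^2$, coefficientwise in $\hbar$ and $v$.

\emph{Step 1: conjugation.} Put
\[
Q=\sum_aq_a\zeta_a(p),\qquad X=\sum_a\xi_a(p)\,\partial_a,\qquad X'=\sum_{a,b}G_{ab}\zeta_a(p)\,\partial_b .
\]
The Virasoro constraints say that
\[
\Big(Q^2+2\hbar\,QX+\hbar^2X^2+\hbar\frac{ds^2}{4s^2}\Big)\ct\equiv0,
\]
since this operator is even in $s$ and, by \eqref{vir}, its coefficient of $s^{-2r-2}ds^2$ is $2\hbar L_r$ for $r\ge-1$. Apply $e^\Delta$. It commutes with $X$, and $e^\Delta Q=(Q+\hbar X')e^\Delta$. Moreover $X'Q=QX'+G(p,p)$, and by \eqref{theta} the sum $X+X'$ is the odd part $\delta^-$ of $\delta(p)$. Hence
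\[
\big(Q^2+2\hbar\,Q\delta^-+\hbar^2(\delta^-)^2+\hbar c\big)\,e^\Delta\ct\equiv0,\qquad c=\frac{ds^2}{4s^2}+G(p,p).
\]
Dividing by $e^\Delta\ct=e^{F/\hbar}$, where $F=\sum_g\hbar^gF_g$, we obtain
\begin{equation}\label{loop}
(Q+\delta^-F)^2+\hbar\,(\delta^-)^2F+\hbar c\equiv0.
\end{equation}

\emph{Step 2: principal parts.} Let $2g-1+n>0$. Apply $\delta(p_1)\cdots\delta(p_n)$ to \eqref{loop}, set $v=0$ and take the coefficient of $\hbar^g$. Recall that $F_0=O(v^3)$, that $Q|_{v=0}=-(y\,dx)^-$, and that $\delta(p_j)Q$ is the odd part in $p$ of $B(p,p_j)$. The Leibniz rule gives
\begin{equation}\label{coeff}
(y(p)-y(\sigma p))\,dx(p)\;W^-_{g,n+1}(p,p_1,\dots,p_n)\equiv
\begin{cases}\widetilde W^{--}(p,p),&(g,n)\ne(1,0),\\ c,&(g,n)=(1,0),\end{cases}
\end{equation}
where the superscripts indicate parity in the first one or two variables.

In both cases the right-hand side is $\equiv-\widetilde W(p,\sigma p)$. Indeed, a symmetric bidifferential $\Omega$ with no pole along $p'=p$ or $p'=\sigma p$ satisfies
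\[
\Omega(p,\sigma p)=\Omega^{++}(p,p)-\Omega^{--}(p,p).
\]
If $\Omega^{++}$ is holomorphic, then it is divisible by $ss'$, and so $\Omega^{++}(p,p)\equiv0$. For $(g,n)\neq(1,0)$ this applies to $\Omega=\widetilde W$, because the $\theta_a^+$ are holomorphic by \eqref{theta}. For $(g,n)=(1,0)$ we have $\widetilde W(p,\sigma p)=-ds^2/(4s^2)+B^{\rm reg}(p,\sigma p)$, and it applies to $\Omega=B^{\rm reg}$.

Since $\phi_i\ne0$, the factor $(y(p)-y(\sigma p))\,dx(p)$ vanishes to order exactly $2$. Also $W^+_{g,n+1}$ is holomorphic at $\cp_i$. So \eqref{coeff} says that
\[
W_{g,n+1}(p,p_1,\dots,p_n)\qquad\text{and}\qquad\frac{\widetilde W(p,\sigma p)}{(y(\sigma p)-y(p))\,dx(p)}
\]
have the same principal part at each $\cp_i$.

\emph{Step 3: residues.} Near $\cp_i$ we have $\frac12\int_{\sigma p}^pB(\cdot,p_0)=\sum_k\theta_{i,k}(p_0)\,s^{2k+1}/(2k+1)!!$. Hence the map
\[
\omega\mapsto\sum_i\Res_{p=\cp_i}\Big(\frac12\int_{\sigma p}^pB(\cdot,p_0)\Big)\omega(p)
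\]
depends only on the principal parts of $\omega$, and by \eqref{theta} it sends $\theta_a$ to $\theta_a(p_0)$. Applying it to the two differentials of Step~2 gives \eqref{TR}.
\end{proof}

\section{Hurwitz Frobenius manifolds}\label{sec:hur}
From now on $dy=\phi=\int_\cc B$. Note that $\phi_i=\int_\cc V^i_0$.

\subsection{Generalised contours}

\begin{lemma}\label{lem:per}
For every $\cc_\alpha\in\cd$ and $k\ge1$ we have $\int_{\cc_\alpha}V^i_k=0$. Thus $\int_{\cc_\alpha}\bV(z;\cdot)=\sum_ie_i\int_{\cc_\alpha}V^i_0$.
\end{lemma}

\begin{proof}
By induction, $V^i_{k-1}$ has poles only at the zeros of $dx$. Its $\ca$-periods vanish, by the normalisation of $B$ if $k=1$ and by exactness otherwise. Now $V^i_k=-df$, where the function $f=V^i_{k-1}/dx$ vanishes at $\infty_j$ to order at least $\mu_j+1$. So $df$ integrates to zero along $\cb_j$ and $\gamma_j$, and $x^{l/\mu_j}df$ is holomorphic at $\infty_j$ for $l\le\mu_j$. Finally, $\int_{\ca_j}x\,df=-\int_{\ca_j}V^i_{k-1}=0$.
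\end{proof}

\subsection{Rauch variational formula}
Choose disjoint discs $U_k=\{|s_k|<\epsilon\}$ that miss the contours. A small change of $u_k$ is realised by replacing $U_k$ with the double cover of $x(U_k)$ branched over the new value. The rest of the surface, with the function $x$ and the contours, stays the same. Derivatives $\partial_{u_k}$ are taken at fixed $x$, so they commute with integration along generalised contours. We include the proof of the following classical formula.

\begin{lemma}[\cite{Rauch,KK}]\label{lem:rauch}
$\partial_{u_k}B(p,p')=V^k_0(p)\,V^k_0(p')$.
\end{lemma}

\begin{proof}
By analytic continuation we may fix $p'$ outside the discs. As differentials in $p$, both sides have zero $\ca$-periods. Both are holomorphic away from $\cp_k$, because the singular part of $B$ on the diagonal does not vary. On $U_k$ write $B(p,p')=d_pf(s_k,u)$ with $f$ holomorphic. Since $\partial_{u_k}s_k=-1/s_k$, the left-hand side is $d_p(f_{u_k}-f_{s_k}/s_k)$. Its principal part is $V^k_0(p')\,ds_k/s_k^2$, which is also that of the right-hand side. So the difference is holomorphic with zero $\ca$-periods, and it vanishes.
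\end{proof}

We draw two consequences. Evaluating at $p'=\cp_i$ gives
\begin{equation}\label{dV}
\partial_{u_k}V^i_0=\beta_{ik}V^k_0\qquad(k\ne i)
\end{equation}
with $\beta_{ik}=B(\cp_i,\cp_k)$. Integrating \eqref{dV} over $\cc$ shows that these $\beta_{ik}$ are the rotation coefficients of $\eta$. Next, the flow of $\sum_k\partial_{u_k}$ adds a constant to $x$ and changes neither $\Sigma$ nor $B$. So $B/(dx\,dx')$ is invariant under a simultaneous translation of $x$, $x'$ and all the $u_k$. This means that
\begin{equation}\label{transl}
(D_p+D_{p'})B(p,p')=\sum_k\partial_{u_k}B(p,p')=\sum_kV^k_0(p)\,V^k_0(p').
\end{equation}

\begin{proposition}\label{prop:key}
We have $[V^i_k]=(-z)^{-k-1}R^{-1}(z)e_i$ and $[B(\cdot,p)]=R^{-1}(z)\bV(z;p)$.
\end{proposition}

\begin{proof}
The only principal part of $V^i_0$ is $\xi_{i,0}$, so we can write
\[
[V^i_0]=-z^{-1}\sum_j\hat R_{ij}(-z)\,e_j,\qquad \hat R(z)=\mathrm{Id}+\hat R_1z+\hat R_2z^2+\cdots.
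\]
We check that $\hat R$ satisfies the three equations \eqref{Req}. The germs $\zeta_{j,l}$ and $\xi_{j,l}$ have the form $f(x-u_j)\,dx$, so $\partial_{u_k}$ acts on them as $\delta_{jk}D$. By \eqref{Dz}, the odd part of \eqref{dV} at $\cp_j$ is therefore
\[
(\partial_{u_k}-\delta_{jk}/z)\,\hat R_{ij}(-z)=\beta_{ik}\hat R_{kj}(-z),
\]
which is the first equation. Adding a constant to $x$ changes neither $B$ nor the $s_j$, which gives the second. Replacing $x$ by $\lambda x$ multiplies $u_j$ by $\lambda$, $s_j$ by $\lambda^{1/2}$, $V^i_0$ by $\lambda^{-1/2}$, and the germ corresponding to $e_jz^{l-1}$ by $\lambda^{l-1/2}$. So it multiplies $\hat R_l$ by $\lambda^{-l}$, which gives the third. Hence $\hat R=R$ and $[V^i_0]=-z^{-1}R^{-1}(z)e_i$. The formula for $[V^i_k]$ follows from \eqref{Dz}.

Now apply $[\,\cdot\,]$ to \eqref{transl} in the variable $p'$ and multiply by $-z$:
\[
(1-zD_p)\,[B(\cdot,p)]=R^{-1}(z)\sum_iV^i_0(p)\,e_i .
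\]
Applying $(1-zD_p)^{-1}=\sum_{k\geq0}z^kD_p^k$ gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We show that the data $Y$ and $G$ of the spectral curve are Givental's data \eqref{YG}. Integrate \eqref{key} over $p\in\cc$. By Lemma~\ref{lem:per} this gives $[\phi]=R^{-1}(z)\sum_i\phi_ie_i$, and so
\[
Y=z[\phi]=zR^{-1}(z)\un.
\]
Next apply $[\,\cdot\,]$ to \eqref{key} in the variable $p$, writing $w$ for the new formal variable. Use \eqref{theta} on the left and the formula for $[V^i_k]$ on the right. With $\kappa=\sum_{k\geq0}z^k(-w)^{-k-1}$, the result is
\[
\kappa\sum_ie_i\otimes e_i+G=\kappa\sum_iR^{-1}(z)e_i\otimes R^{-1}(w)e_i .
\]
Since $(z+w)\kappa=-1$, this is the second equation of \eqref{YG}.

Thus the series $F_g$ in Proposition~\ref{prop:local} and in \eqref{giv} coincide. By \eqref{key} once more, $\delta(p)=\partial_{R^{-1}\bV(z;p)}$. Therefore
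\begin{equation}\label{final}
\omega_{g,n}(p_1,\dots,p_n)=\delta(p_1)\cdots\delta(p_n)F_g\big|_{v=0}=\int_{\Mgn}I_{g,n}\big(\bV(\psi_1;p_1),\dots,\bV(\psi_n;p_n)\big),
\end{equation}
which is \eqref{main}. The $V^i_k$ are linearly independent by Proposition~\ref{prop:key}, so $\omega_{g,n}$ determines all the coefficients.
\end{proof}

\subsection{Flat coordinates}

\begin{proof}[Proof of Theorem~\ref{th:periods}]
Integrating Lemma~\ref{lem:rauch} over $\cc$ gives $\partial_{u_i}\phi=\phi_iV^i_0$, which is holomorphic outside the discs. So the poles and jumps of $\phi$ do not depend on $u$, and neither do the terms subtracted in forming a principal value. We may therefore differentiate $t_\alpha=\int_{\cc_\alpha}\phi$ under the integral sign, and we get $dt_\alpha(e_i)=\int_{\cc_\alpha}V^i_0$. The frame $e_i$ is orthonormal, so Lemma~\ref{lem:per} gives
\[
\int_{\cc_\alpha}\bV(z;\cdot)=\sum_i dt_\alpha(e_i)\,e_i=e^\alpha .
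\]
The theorem follows on integrating the finite sum \eqref{final} over $p_j\in\cc_{\alpha_j}$ for $j=1,\dots,n$.
\end{proof}

\end{document}
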